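# Pascal's theorem for any number of points on a rational normal curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caminata and Schaffler gave synthetic conditions for $d+4$ points spanning $\mathbb P^d$ to lie on a possibly degenerate rational normal curve. We extend their theorem to any number of points, proving a conjecture of Caminata, Giansiracusa, Moon and Schaffler. In characteristic zero we show that the same conditions generate the local ideal at every configuration with finite stabilizer, and that the singularities there are rational. We also determine exactly when the conditions define a reduced scheme on the whole locus of spanning configurations.

## 1. Introduction

Let $\Bbbk$ be algebraically closed, $d\ge2$ and $n\ge d+4$. Let $V_{d,n}\subset(\mathbb P^d)^n$ be the closure of the set of tuples of distinct points on a rational normal curve. Let $Y_{d,n}$ be the set of tuples contained in a hyperplane. A *quasi-Veronese curve* is a connected reduced curve of degree $d$ spanning $\mathbb P^d$. A spanning tuple belongs to $V_{d,n}$ if and only if it lies on such a curve [CGMS, Proposition 2.7].

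For disjoint index sets $I=\{i_1<\dots<i_6\}$ and $J$ with $|J|=d-2$, put
$$\Phi_{I,J}=[i_1i_2i_3J][i_1i_4i_5J][i_2i_4i_6J][i_3i_5i_6J]-[i_1i_2i_4J][i_1i_3i_5J][i_2i_3i_6J][i_4i_5i_6J],$$
where brackets denote determinants. Caminata and Schaffler [CS] factored $\Phi_{I,J}$ in the Grassmann–Cayley algebra. By their factorization, $\Phi_{I,J}=0$ is the following **Pascal condition**: the three points
$$p_{i_1}p_{i_2}\cap p_{i_4}p_{i_5}p_J,\qquad p_{i_2}p_{i_3}\cap p_{i_5}p_{i_6}p_J,\qquad p_{i_3}p_{i_4}\cap p_{i_6}p_{i_1}p_J$$
lie in a hyperplane together with the $p_j$, $j\in J$, or else one of the three is undefined. Let $W_{d,n}$ be the scheme defined by all the $\Phi_{I,J}$. By [CS, §4], it is the scheme of that name in [CGMS].

### Known results

- Caminata, Giansiracusa, Moon and Schaffler [CGMS] proved that $W_{2,n}=V_{2,n}$ as schemes, and that this variety is normal and Cohen–Macaulay. They proved $W_{d,n}=V_{d,n}\cup Y_{d,n}$ as sets when $d=3$ or $n=d+4$, and conjectured it in general [CGMS, Theorem 1.2].
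- The main theorem of [CS] is the synthetic form of the case $n=d+4$.
- Ciliberto and Miranda [CM] showed that $d-1$ Pascal conditions suffice for $d+4$ points in general position.
- The analogue of $V_{d,n}$ in $\mathrm{Gr}(d+1,n)$ is the *ABCT variety*. Addressing a question of Lam, Agostini, Ramesh and Shen [ARS] showed that the $\Phi_{I,J}$ define it as a scheme when $d=2$.

For points in general position, any $n$ reduces to $n=d+4$, because $d+3$ of the points determine the curve. This argument fails in special position. To my knowledge the conjecture was open for all $d\ge4$, $n\ge d+5$.

### New results

**Theorem 1.** *In any characteristic, the following are equivalent for points $p_1,\dots,p_n$ spanning $\mathbb P^d$, not necessarily distinct.*

1. *They lie on a quasi-Veronese curve.*
2. *They satisfy all Pascal conditions.*
3. *Every $d+4$ of them that span $\mathbb P^d$ lie on a quasi-Veronese curve.*

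*Thus $W_{d,n}=V_{d,n}\cup Y_{d,n}$ as sets for all $d,n$. Moreover, the $\Phi_{I,J}$ cut out every ABCT variety set-theoretically.*

**Corollary 2.** *Distinct points $p_1,\dots,p_n\in\mathbb P^d$ lie on a smooth rational normal curve if and only if they satisfy all Pascal conditions and are not contained in a union of two proper linear subspaces whose dimensions add up to at most $d$.*

Call a tuple *indecomposable* if it is not contained in a union of two disjoint proper linear subspaces. Equivalently, its stabilizer in $\mathrm{PGL}_{d+1}$ is finite.

**Theorem 3.** *Let $\operatorname{char}\Bbbk=0$. Near every indecomposable point of $W_{d,n}$, we have $W_{d,n}=V_{d,n}$ as schemes. There this variety has rational singularities, so it is normal and Cohen–Macaulay.*

In particular, take any linearization for which semistable tuples are stable. Then $W_{d,n}/\!/\mathrm{SL}_{d+1}=V_{d,n}/\!/\mathrm{SL}_{d+1}$ as schemes, and this quotient has rational singularities by [B].

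The indecomposability hypothesis cannot be dropped.

**Theorem 4.** *In any characteristic, $W_{d,n}\setminus Y_{d,n}$ is reduced if and only if $d=2$ or $n=d+4$.*

We do not address the separate problem of describing $V_{d,n}\cap Y_{d,n}$.

## 2. The Pascal scheme in the Grassmannian

A *configuration* on an $n$-element set $E$ is a subspace $L\subset\Bbbk^E$. Its *rank* is $k=\dim L$ and its *corank* is $m=n-k$. The coordinate functions are vectors $v_i$ spanning $L^*$. Elements $f\in L$ are linear *forms* on $L^*$, with $f(i)=f(v_i)$. Elements $g\in L^\perp$ are *relations* $\sum g(i)v_i=0$. We write $\epsilon_i$ for the unit vectors of $\Bbbk^E$.

We use matroid terminology from [O].

- $L$ is *uniform* if any $k$ of the $v_i$ are independent.
- $L$ is *connected* if $E$ has no partition into two nonempty parts whose spans meet in $0$.
- A *2-separation* of a connected $L$ is a partition into two parts of size at least $2$ whose spans have one-dimensional intersection.
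- $L$ is *3-connected* if it is connected and has no 2-separation.

Let $P=P(k,E)\subset\mathrm{Gr}(k,E)$ be the scheme defined by the $\Phi_{I,J}$ with $|J|=k-3$. It is the whole Grassmannian if $k\le2$ or $m\le2$. It is invariant under rescaling the $v_i$.

For $k,m\ge2$, the ABCT variety $X$ is the closure of the set of configurations of distinct points on a rational normal curve. It is irreducible of dimension $2n-4$.

Let $k=d+1$. The rank $k$ matrices with no zero column form a principal bundle both over $(\mathbb P^d)^n\setminus Y_{d,n}$ and over an open subset of the Grassmannian. The schemes $W_{d,n}$ and $P$ have the same preimage, as do $V_{d,n}$ and $X$. So we may work with $P$ and $X$.

We use three properties of $P$.

**Conics.** For $k=3$, $\Phi_{I,\emptyset}$ is, up to sign, the $6\times6$ determinant of the quadratic monomials in the six vectors [CGMS, Remark 3.3]. In general $\Phi_{I,J}$ is this determinant after projection from the $v_j$, $j\in J$. Hence it is alternating in the vectors indexed by $I$. Also $X\subset P$, since a rational normal curve projects from $k-3$ of its points onto a conic.

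**Duality.** The Plücker coordinates of $L^\perp$ are the complementary coordinates of $L$, up to signs that amount to a rescaling. Complementation in $I$ exchanges the two monomials of $\Phi$. Thus $\Phi_{I,J}(L^\perp)=\pm\Phi_{I,E\setminus(I\cup J)}(L)$, and $L\mapsto L^\perp$ is an isomorphism of schemes $P(k,E)\cong P(m,E)$.

**Minors.** Let $C,D\subset E$ be disjoint, with $C$ independent and $E\setminus D$ spanning. *Contracting* $C$ (taking the quotient by its span) and *deleting* $D$ gives a *minor* on $E\setminus(C\cup D)$. Its Plücker coordinates are the $[S\,C]$. So this operation is a morphism near $L$, and it maps Pascal scheme to Pascal scheme.

The next lemma uses the classical description of these configurations by Cauchy matrices (compare [RS]).

**Lemma 5.** *Let $L\in P$ be uniform with $k,m\ge2$. Then its points lie on a rational normal curve, and $P$ is smooth of dimension $2n-4$ at $L$.*

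*Proof.* Write uniform configurations as $[\mathrm{Id}\mid A]$, and put $A'=(1/a_{ij})$. All $2\times2$ minors of $A'$ are nonzero. Each $3\times3$ submatrix of $A$ gives a six-point minor. Its conic determinant is
$$\pm\det\,(a_{2j}a_{3j},\ a_{1j}a_{3j},\ a_{1j}a_{2j})_{j=1,2,3}=\pm\Big(\prod a_{ij}\Big)\det(1/a_{ij}).$$
So on the uniform locus, $P$ is a closed subscheme of $\{\operatorname{rank}A'=2\}$, which is smooth of dimension $2n-4$.

Conversely, suppose $A'$ has rank $2$. Then $1/a_{ij}=\ell_i(y_j)$ for vectors $y_j\in\Bbbk^2$ and pairwise independent linear forms $\ell_i$. The rational normal curve $y\mapsto(\prod_{h\ne i}\ell_h(y))_i$ contains all $n$ points. Hence the two schemes coincide. ∎

## 3. Proof of Theorem 1

The following lemma also follows from an excluded-minor theorem of Walton (see [CO]). We give a direct argument.

**Lemma 6.** *Every 3-connected $L\in P$ is uniform.*

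*Proof.* Take a counterexample with $n$ minimal. Then $n\ge4$, so neither $L$ nor $L^\perp$ has zero or parallel vectors. As $L$ is not uniform, $k,m\ge3$.

Tutte's Wheels-and-Whirls Theorem [O, Theorem 8.8.4] gives two possibilities. Either the matroid is a wheel or whirl, or some single-element deletion or contraction is 3-connected.

In the first case $L$ has a wheel or whirl of rank $3$ as a minor. This is a triangle with one further point on each side. A conic through these six points would contain all three sides, which is impossible.

In the second case, by duality, assume that deleting $e$ leaves a 3-connected configuration. It is uniform by minimality. Since $L$ is not uniform, $v_e$ is a combination of the vectors in some $(k-1)$-set $F\not\ni e$. At least two coefficients are nonzero, say those of $a$ and $b$.

Contract $F\setminus\{a,b\}$. The elements other than $e$ give $m+2\ge5$ points of the plane with no three collinear, and $e$ gives a third point on the line $ab$. A conic through $a,b,e$ and three other points contains the line $ab$. So the three other points are collinear, a contradiction. ∎

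Let $E=E_1\sqcup E_2$ be a 2-separation of a connected $L$, with spans $U_1,U_2$. Choose a generator $v_e$ of $U_1\cap U_2$, where $e$ is a new label. Let $L_i$ be the configuration on $E_i\cup\{e\}$ in $U_i$. Then $L$ is obtained by *gluing* $L_1$ and $L_2$: identify the two vectors $v_e$ and discard the label $e$. Each $L_i$ is connected, since a direct summand avoiding $e$ would be a summand of $L$.

**Lemma 7.** *Up to rescaling, $L_1$ and $L_2$ are minors of $L$.*

*Proof.* Choose a basis $B\subset E_2$ of $U_2$, and an element $j\in B$ occurring in the expansion of $v_e$. Contract $B\setminus j$ and delete $E_2\setminus B$. Then $U_1$ maps isomorphically onto the quotient, and $v_j$ becomes a nonzero multiple of $v_e$. This gives $L_1$, and $L_2$ is symmetric. ∎

We call this operation *collapsing* $E_2$.

*Proof of Theorem 1.* We show by induction on $n$ that any $L\in P$ of rank $k\ge1$ without zero vectors lies on a quasi-Veronese curve in $\mathbb P^{k-1}$. For $k=1$ this means a point, counted with degree $0$. The claim is trivial for $k\le2$. Otherwise there are three cases.

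*$L$ is disconnected.* Its two parts are minors, and they span complementary subspaces of ranks $k_1+k_2=k$. By induction they lie on curves $C_1,C_2$. Join a point of $C_1$ to a point of $C_2$ by a line. The result is connected and spanning, of degree $(k_1-1)+(k_2-1)+1=k-1$.

*$L$ is connected and has a 2-separation.* By Lemma 7 and induction, $L_1$ and $L_2$ lie on quasi-Veronese curves in $\mathbb P(U_1)$ and $\mathbb P(U_2)$. Both pass through the common point $[v_e]$. Since $k_1+k_2=k+1$, their union is connected and spanning, of degree $k-1$.

*$L$ is 3-connected.* It is uniform by Lemma 6. If $m\ge2$, apply Lemma 5. Otherwise there are at most $k+1$ points in general position, and these lie on a rational normal curve.

This proves (2)⇒(1). The implication (1)⇒(2) follows from $X\subset P$ and [CGMS, Proposition 2.7], and (1)⇒(3) is trivial. For (3)⇒(2), note that $\Phi_{I,J}$ involves $d+4$ points and vanishes automatically if they do not span.

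Finally, suppose $L\in P$ has zero vectors. Its nonzero vectors lie on a quasi-Veronese curve. Replace each zero vector by $tv$, where $v$ is one of the nonzero vectors. For $t\ne0$ this gives a point of $X$, so $L\in X$. Thus $P_{\rm red}=X$. ∎

*Proof of Corollary 2.* The two conditions make the configuration a spanning, 3-connected point of $P$, so Lemmas 6 and 5 apply. Conversely, distinct points on a rational normal curve are in general position. Two subspaces as in the statement therefore contain at most $d+2$ of them. ∎

## 4. Proof of Theorem 3

Let $L\in P$ be connected, and let $\Gamma=\bigoplus_r\mathfrak m^r/\mathfrak m^{r+1}$ be the associated graded ring of $\mathcal O_{P,L}$. We will show that $\Gamma$ is a quotient of a domain of dimension at most $2n-4$. This forces equality, and so determines the tangent cone.

### 4.1. Relations from six points

The cotangent space of the Grassmannian at $L$ is $L\otimes L^\perp$. On a first-order motion $(\dot v_i)$, the covector $f\otimes g$ takes the value $\sum_i g(i)f(\dot v_i)$. Write $\langle f|g\rangle$ for its image in $\Gamma_1$. These *symbols* generate $\Gamma$. Duality exchanges the roles of $f$ and $g$, up to sign.

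Consider the minor obtained by contracting $C$ and deleting $D$. Its forms are identified with the $f\in L$ vanishing on $C$, and its relations with the $g\in L^\perp$ vanishing on $D$. We say that such $f$ and $g$ *survive*. The minor morphism pulls symbols back to the corresponding symbols, as one sees by choosing motions with $\dot v_c=0$ for $c\in C$. So any identity among symbols of a minor also holds in $\Gamma$.

**Lemma 8.** *Let $k=3$, $n=6$ and $L\in P$.*

*(a) Suppose $v_6=v_5$, and $v_1,\dots,v_5$ lie on a unique conic, which is smooth at $v_5$ with tangent line $f=0$. Then $\langle f|\epsilon_6-\epsilon_5\rangle=0$.*

*(b) Suppose the six points are distinct, with $1,2,3$ on a line $f=0$, with $4,5,6$ on a line $f'=0$, and with none on both. Let $g,g'$ be nonzero relations on the two triples. Then $\langle f|g\rangle=c\,\langle f'|g'\rangle$ for some $c\ne0$.*

*(c) Suppose $v_1,\dots,v_4$ are in general position, $v_5=v_a$ and $v_6=v_b$, where $a,b\le4$ may be equal. Let $Q_1,Q_2$ span the conics through $v_1,\dots,v_4$. Put $g=\epsilon_5-\epsilon_a$ and $g'=\epsilon_6-\epsilon_b$. Then*
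$$\langle d_{v_a}Q_1|g\rangle\,\langle d_{v_b}Q_2|g'\rangle=\langle d_{v_a}Q_2|g\rangle\,\langle d_{v_b}Q_1|g'\rangle .$$

*Proof.* (a) In the conic determinant, subtract row $5$ from row $6$ and expand along row $6$. The cofactors give a nonzero equation $Q$ of the conic. The linear term is therefore $d_{v_5}Q(\dot v_6-\dot v_5)$.

(b) Only the brackets $[123]$ and $[456]$ of $\Phi$ vanish, and they occur in different monomials. Their differentials are nonzero multiples of $f\otimes g$ and $f'\otimes g'$.

(c) Use a basis of quadrics ending with $Q_1,Q_2$. Subtract row $a$ from row $5$, and row $b$ from row $6$. Both new rows vanish at $L$. The quadratic term is then a block triangular determinant, and it is a nonzero multiple of the difference of the two sides. ∎

When applying the lemma, we rescale parallel vectors to make them equal.

### 4.2. The tree of a configuration

Split $L$ repeatedly along 2-separations. This presents $L$ as a gluing along a tree. Each node $u$ carries a 3-connected configuration $L_u$ on a set $E_u$ of size $s_u\ge3$. The set $E_u$ consists of the edges at $u$ and some elements of $E$. By Lemmas 7 and 6, each $L_u$ is a uniform point of its Pascal scheme.

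Call $u$ a *circuit* if $L_u$ has corank $1$, a *cocircuit* if it has rank $1$, and a *curve node* otherwise. Gluing two circuits gives a circuit, and likewise for cocircuits. After merging nodes, we may assume that **no two circuits and no two cocircuits are adjacent**. This is the Cunningham–Edmonds decomposition [O, §8.3]. The dual $L^\perp$ has the same tree, with nodes $L_u^\perp$ up to signs.

The *branch of $u$ at $e$* is the part of the tree beyond the edge $e$. Gluing its nodes gives a connected configuration containing $e$. We use two immediate properties of gluing.

**(T1)** A form $f\in L$ is the same as a family of forms $f_u\in L_u$ that agree on edges.

- A form vanishing on the elements of $E$ in a branch also vanishes on the edge of that branch.
- Any $f_u\in L_u$ extends to a form on $L$. The extension can be taken to be zero on each branch at whose edge $f_u$ vanishes.
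- If $f_u=0$, then $f$ is a sum of forms supported on single branches of $u$.

The same holds for relations, whose components take opposite values on edges.

**(T2)** Collapsing a branch turns its edge into an ordinary element, and taking minors commutes with gluing. So we obtain minors of $L$ by replacing adjacent nodes and branches by connected minors that retain the edges between them, and collapsing all other branches. Forms and relations of such a minor lift to $L$ piece by piece, and zero on a piece lifts to zero.

A *triangle* is a configuration of three distinct collinear points. A *triple point* is its dual, consisting of three nonzero parallel vectors.

**Lemma 9.** *Let $N$ be a connected configuration with an element $e$. The forms vanishing at $e$ are spanned by forms that survive in a triangle minor $\{e,a,b\}$. Dually, the relations vanishing at $e$ are spanned by relations that survive in a triple point minor $\{e,q,q'\}$.*

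*Proof.* Write $N=[\mathrm{Id}\mid A]$ in a basis $B\ni e$. It suffices to treat the coordinate form of each $b\in B\setminus e$. The bipartite graph of nonzero entries of $A$ is connected. Choose a shortest path $e=b_0,a_1,b_1,\dots,a_\ell,b_\ell=b$.

Contract the basis elements off the path, and delete the other elements off the path. Now each $a_i$ is a combination of $b_{i-1}$ and $b_i$ with nonzero coefficients. Contract $a_1,\dots,a_{\ell-1}$ and delete $b_1,\dots,b_{\ell-1}$. This leaves the triangle $\{e,a_\ell,b\}$. The coordinate form of $b$ vanishes on everything contracted. ∎

### 4.3. Linear relations

**Lemma 10.** *If $f\in L$ and $g\in L^\perp$ are supported on different branches of a node $u$, then $\langle f|g\rangle=0$.*

*Proof.* Let the branches of $f$ and $g$ be at $e$ and $e'$. By duality, assume $u$ is not a cocircuit. By Lemma 9, assume $g$ survives in a triple point $\{e',q,q'\}$ of its branch.

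In each case below we reduce to a six-element planar minor in which $f$ and $g$ survive. It has five distinct points on two lines, no four collinear. The doubled point $q=q'$ lies on only one of the lines, and $f$ vanishes on that line. Lemma 8(a) then gives the result.

*Case 1: $u$ is a curve node.* By Lemma 9, assume $f$ survives in a triangle $\{e,a,b\}$. Replace $L_u$ by a minor $\{e,e',r,r'\}$ of four distinct collinear points. The lines are $ab$ and $qrr'$.

In the remaining cases $u$ is a circuit, and we replace $L_u$ by a triangle $\{e,e',r\}$. The other end $w$ of $e$ is not a circuit.

*Case 2: $w$ is a cocircuit.* Since $f_w(e)=0$, we have $f_w=0$. By (T1) and Lemma 9, assume $f$ is supported on a branch of $w$ at an edge $e''\ne e$ and survives in a triangle $\{e'',a,b\}$. Replace $L_w$ by a triple point $\{e,e'',c\}$. The lines are $abc$ and $cqr$.

*Case 3: $w$ is a curve node.* By (T1) and Case 1 applied at $w$, the symbol depends only on $f_w$, which vanishes at $e$. By linearity, assume $f_w$ is a coordinate form for a basis containing $e$. It then survives in a minor $\{e,a,b,c\}$ of four distinct collinear points. Take $f$ to be its lift under (T2). The lines are $abc$ and $qr$. ∎

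An *edge symbol* of $e$ is a symbol $\langle f|g\rangle$ with $f$ and $g$ supported on opposite sides of $e$. For an end $u$ of $e$, put
$$F_{u,e}=\{f\in L_u:f(e)=0\},\qquad G_{u,e}=\{g\in L_u^\perp:g(e)=0\}.$$
Note that $G_{u,e}=0$ for a circuit and $F_{u,e}=0$ for a cocircuit.

Let $e=uw$, $f\in F_{u,e}$ and $g\in G_{w,e}$. Extend $f$ and $g$, each supported on its own side of $e$. By Lemma 10 and (T1), the resulting symbol does not depend on the extensions. Denote it by $\langle f|g\rangle_e$. Every edge symbol has this form for one of the two orientations of $e$.

Define
$$H_{u,e}=\begin{cases}F_{u,e}&\text{if $u$ is a circuit,}\\ G_{u,e}&\text{if $u$ is a cocircuit,}\\ \Bbbk&\text{if $u$ is a curve node.}\end{cases}$$

**Lemma 11.** *The pairings $\langle\,|\,\rangle_e$ induce a linear map $\beta_e:H_{u,e}\otimes H_{w,e}\to\Gamma_1$ whose image contains all edge symbols of $e$.*

*Proof.* If neither end is a curve node, then one is a circuit and the other a cocircuit, and the claim is clear.

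Let $u$ be a curve node of rank $k_u$. By Lemma 5, identify $L_u$ with the binary forms of degree $k_u-1$. The forms with a double zero at $e$ make up a hyperplane in $F_{u,e}$. We claim that $\langle f|g\rangle_e=0$ for $f$ in this hyperplane.

For $k_u=2$ the hyperplane is zero. For $k_u\ge3$ it is spanned by forms that also vanish at $k_u-3$ other elements. Take such an $f$, contract those elements, and delete down to five elements including $e$. We obtain five points on a smooth conic, and $f$ is the tangent line at $e$. By Lemma 9, assume the extension of $g$ survives in a triple point $\{e,q,q'\}$. Lemma 8(a) proves the claim.

So at a curve node the pairing factors through a one-dimensional quotient of $F_{u,e}$. Dually, the opposite pairing factors through a one-dimensional quotient of $G_{u,e}$. If $w$ is not a curve node, only one orientation contributes. We identify the relevant quotient with $H_{u,e}=\Bbbk$.

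If both ends are curve nodes, each orientation contributes the multiples of a single symbol. Replace both nodes by minors of four distinct collinear points containing $e$. The surviving nonzero elements of $F_{u,e},G_{u,e},F_{w,e},G_{w,e}$ have as many distinct zeros as their degree. They therefore generate the one-dimensional quotients. By Lemma 8(b), the two symbols span the same subspace of $\Gamma_1$. Let $\beta_e(1\otimes1)$ be either of them. ∎

**Lemma 12.** *The quotient of $\Gamma_1$ by all edge symbols has dimension at most*
$$\nu=n-1+\sum_{u\text{ curve node}}(s_u-3).$$

*Proof.* Let $T(L)$ be the dual of this quotient. It consists of the tangent vectors to $P$ that kill all edge symbols. We induct on the number of edges. If there are none, either the Grassmannian has dimension $n-1$ or Lemma 5 applies.

Otherwise an edge splits $L$ into $L_1$ and $L_2$, with $E=E_1\sqcup E_2$. Choose a basis $B_1\subset E_1$ of the span of $E_1$, and extend it by $B_2\subset E_2$. In this basis
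$$A=\begin{pmatrix}A_1&A_{12}\\0&A_2\end{pmatrix},\qquad \operatorname{rank}A_{12}=1.$$
Choose a nonzero entry $a_{i_0j_0}$ of $A_{12}$. Up to rescaling, $L_1$ is the minor given by $A_1$ together with column $j_0$ of $A_{12}$. Likewise $L_2$ is given by $A_2$ together with row $i_0$ of $A_{12}$. Edge symbols of these minors pull back to edge symbols. So we have a map $T(L)\to T(L_1)\oplus T(L_2)$.

This map is injective. Indeed, $da_{ij}=\langle f_i|g_j\rangle$, where $f_i$ is row $i$ of $[\mathrm{Id}\mid A]$ and $g_j=\epsilon_j-\sum_i a_{ij}\epsilon_i$. In the zero block, $da_{ij}$ is an edge symbol. In the block $A_{12}$, there are scalars $\lambda,\mu$ such that $f_i-\lambda f_{i_0}$ is supported on $E_1$ and $g_j-\mu g_{j_0}$ on $E_2$. So modulo edge symbols, $da_{ij}$ is a combination of $da_{ij_0}$, $da_{i_0j}$ and $da_{i_0j_0}$.

The two components of the image agree on $da_{i_0j_0}$. This is a nontrivial condition, because rescaling $v_{j_0}$ gives a vector of $T(L_1)$ on which $da_{i_0j_0}\ne0$. Hence
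$$\dim T(L)\le\dim T(L_1)+\dim T(L_2)-1.$$
Since $L_1$ and $L_2$ have $n+2$ elements in total, the bound follows. ∎

### 4.4. Quadratic relations

Let $S$ be a finite set with $|S|\ge3$. For $i\in S$, let $H_i\subset\Bbbk^S$ consist of the vectors with coordinate sum zero and $i$-th coordinate zero. Let $\Psi_S$ be the quotient of $\operatorname{Sym}(\bigoplus_iH_i)$ by the relations
$$(\epsilon_l-\epsilon_j)\otimes(\epsilon_l-\epsilon_i)-(\epsilon_h-\epsilon_j)\otimes(\epsilon_h-\epsilon_i)\ \in\ H_i\otimes H_j,\tag{1}$$
for distinct $i,j,l,h$. Let $\mathbb L_i$ be the cotangent line bundles on $\overline M_{0,S}$. They are globally generated. We use two known theorems.

**Theorem (Polishchuk–Rains [PR]).** *As $\mathbb N^S$-graded algebras,*
$$\Psi_S\cong\bigoplus_{a\in\mathbb N^S}H^0\Big(\overline M_{0,S},\bigotimes_i\mathbb L_i^{a_i}\Big).$$

In the coordinates of [Po, §5.1], the element $\epsilon_l-\epsilon_j\in H_i$ is $\alpha_{il}-\alpha_{ij}$. Relation (1) says that $\alpha_{il}\alpha_{jl}-\alpha_{ij}\alpha_{jl}-\alpha_{ji}\alpha_{il}$ is independent of $l$.

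**Theorem (Pandharipande [Pa]).** *In characteristic zero, $\bigotimes_i\mathbb L_i^{a_i}$ has no higher cohomology when all $a_i\ge0$.*

For a circuit $u$, use coordinates in which its relation is $\sum v_i=0$. This identifies $H_{u,e}$ with $H_e$ for $S=E_u$. Do the same with $L_u^\perp$ for a cocircuit. In both cases let $\Psi_u\subset\Psi_{E_u}$ be the subring of degrees supported on edges. It is presented by the spaces $H_{u,e}$ and those relations (1) in which $i,j$ are edges. For a curve node, put $\Psi_u=\operatorname{Sym}(\bigoplus_eH_{u,e})$.

Let $\mathcal E$ be the set of edges, and define
$$R=\bigoplus_{a\in\mathbb N^{\mathcal E}}\ \bigotimes_u(\Psi_u)_{(a_e)_{e\ni u}}.$$

**Lemma 13.** *The maps $\beta_e$ extend to a ring homomorphism $R\to\Gamma$.*

*Proof.* The ring $R$ is the quotient of $\operatorname{Sym}(\bigoplus_{e=uw}H_{u,e}\otimes H_{w,e})$ by two families of relations:

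- (i) the $2\times2$ minors of each block $H_{u,e}\otimes H_{w,e}$;
- (ii) the elements $\rho\otimes\eta\otimes\eta'$, where $e=uw$ and $e'=uw'$ are distinct edges, $\rho\in H_{u,e}\otimes H_{u,e'}$ is a relation (1), $\eta\in H_{w,e}$ and $\eta'\in H_{w',e'}$.

Indeed, modulo (i), the part of degree $a$ is $\bigotimes_u\bigotimes_{e\ni u}\operatorname{Sym}^{a_e}H_{u,e}$. The kernel of its map onto $R_a$ is spanned by tensors whose factor at some node is a multiple of some $\rho$. These are sums of multiples of (ii). It remains to check (i) and (ii) in $\Gamma$.

Relation (i) is vacuous unless one end, say $u$, is a circuit and $w$ is a cocircuit. The minor $\det(\langle f_i|g_j\rangle_e)$ is alternating in $f_1,f_2$ and in $g_1,g_2$, so it suffices to check pairs of basis vectors. Fix $l\in E_u\setminus e$. Any two of the basis vectors $\epsilon_i-\epsilon_l$ of $F_{u,e}$ survive in a four-element circuit containing $e$. Dually, we may assume $g_1,g_2$ survive in a four-element cocircuit containing $e$.

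Gluing gives four general points in the plane, one of them tripled. At that point, $dQ_1$ and $dQ_2$ form a basis of the forms vanishing there. So (i) is Lemma 8(c) with $a=b$.

For (ii), assume by duality that $u$ is a circuit. We must show
$$\langle\epsilon_l-\epsilon_{e'}|g\rangle_e\,\langle\epsilon_l-\epsilon_e|g'\rangle_{e'}=\langle\epsilon_h-\epsilon_{e'}|g\rangle_e\,\langle\epsilon_h-\epsilon_e|g'\rangle_{e'}\tag{2}$$
for relations $g,g'$ supported on the branches at $e,e'$. By bilinearity and Lemma 9, assume each survives in a triple point. Replace $L_u$ by the circuit $\{e,e',l,h\}$. We obtain four general points in the plane, with $e$ and $e'$ doubled. The conics through them are spanned by
$$Q_1=(\epsilon_l-\epsilon_{e'})(\epsilon_h-\epsilon_e),\qquad Q_2=(\epsilon_h-\epsilon_{e'})(\epsilon_l-\epsilon_e).$$
The differential of each is minus its first factor at $v_e$, and minus its second factor at $v_{e'}$. So (2) is Lemma 8(c). ∎

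### 4.5. End of the proof

By Lemmas 11–13 there is a surjection
$$R[z_1,\dots,z_\nu]\longrightarrow\Gamma.\tag{3}$$
Let $\mathcal M=\prod\overline M_{0,E_u}$, the product over circuits and cocircuits. For an edge $e$, let $\mathcal L_e$ be the tensor product of the bundles $\mathbb L_e$ at those ends of $e$ that are not curve nodes. Let $\mathcal Z$ be the total space of $\bigoplus_e\mathcal L_e^{-1}$ over $\mathcal M$.

By Polishchuk–Rains and the Künneth formula, $R=H^0(\mathcal Z,\mathcal O)$. So $R$ is a domain, and $\dim R\le\dim\mathcal Z$. If the tree has $t$ edges, it has $t+1$ nodes and $\sum s_u=n+2t$. Therefore
$$\nu+\dim\mathcal Z=n-1+t+\sum_u(s_u-3)=2n-4 .$$
By Theorem 1, $\dim\Gamma=2n-4$. A proper quotient of a finitely generated domain has smaller dimension. Hence **(3) is an isomorphism**, and $\dim R=\dim\mathcal Z$.

Thus $\Gamma$ is a domain, and so is $\mathcal O_{P,L}$. It follows that $P=X$ as schemes near $L$.

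The map $\mathcal Z\to\operatorname{Spec}R$ is proper because the $\mathcal L_e$ are globally generated. It pushes $\mathcal O$ forward to $\mathcal O$, and the dimensions agree, so it is a resolution. The higher direct images of $\mathcal O$ vanish by Pandharipande's theorem. So the tangent cone $\operatorname{Spec}\Gamma$ has rational singularities.

By Elkik's theorem [E], a flat family over a smooth curve has rational singularities near any fibre that has them. Applying this to the deformation to the tangent cone shows that $P$ has rational singularities at $L$. ∎

## 5. Proof of Theorem 4

**The reduced cases.** For $k=3$ we argue as in [ARS]. The scheme $P$ is locally defined by the maximal minors of a $6\times n$ matrix. It has the expected codimension $n-5$, so it is Cohen–Macaulay. It is irreducible by Theorem 1 and generically reduced by Lemma 5, hence reduced. Duality gives the case $m=3$, that is, $n=d+4$.

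**The case $k=m=4$.** Consider the matrices $[\mathrm{Id}\mid\mathbf 1\ x\ y\ z]$, where $\mathbf 1$ is the all-ones column and $x,y,z\in\mathbb A^4$. Let $\mathfrak a\subset\Bbbk[x,y,z]$ be generated by the $\Phi_{I,J}$, and let $Z$ be its zero scheme. Rescaling rows identifies $\mathbb G_m^4\times Z$ with an open subscheme of $P$. By Theorem 1 and the proof of Lemma 5, the points
$$x_i=\frac1{\alpha_1+\gamma_1t_i},\qquad y_i=\frac1{\alpha_2+\gamma_2t_i},\qquad z_i=\frac1{\alpha_3+\gamma_3t_i}\tag{4}$$
are dense in $Z$. Put
$$\Delta=\det\big(x_i,\ x_iy_i,\ y_iz_i,\ z_i\big)_{i=1,\dots,4}.$$
Substitute (4) and divide row $i$ by $x_iy_iz_i$. The four columns become polynomials of degree at most $2$ in $t_i$, so they are dependent. Hence $\Delta$ vanishes under (4).

The ideal $\mathfrak a$ is trihomogeneous in $x,y,z$, and $\Delta$ has degree $(2,2,2)$. Let $\Lambda$ be the lattice of integer polynomials of this degree. Let $\Lambda_1\subset\Lambda$ be spanned by the multiples of the $\Phi_{I,J}$. Using indeterminates $q_{ab}=q_{ba}$, define a linear map on $\Lambda$ by
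$$\sigma(x_ax_b\,y_cy_d\,z_ez_f)=q_{ab}\,q_{cd}\,q_{ef}.$$
It is invariant under permuting $x,y,z$.

We claim that $\sigma(\Lambda_1)=0$. The polynomial $\Phi_{I,J}$ has degree $4$ in the vector indexed by $J$. So it contributes to $\Lambda_1$ only if that vector is one of the five constant columns. Then $I$ contains at least two of $x,y,z$. A multiple of degree $(2,2,2)$ is alternating in those two, so $\sigma$ kills it.

On the other hand,
$$\sigma(\Delta)=\sum_{\pi\in S_4}\operatorname{sgn}(\pi)\,q_{\pi_1\pi_2}q_{\pi_2\pi_3}q_{\pi_3\pi_4}$$
contains $q_{12}q_{23}q_{34}$ with coefficient $2$. So the saturated lattice $\Lambda_2=\Lambda\cap(\mathbb Q\Lambda_1+\mathbb Q\Delta)$ has rank $\operatorname{rank}\Lambda_1+1$. All its elements vanish under (4).

Over any $\Bbbk$, the image of $\Lambda_2$ therefore lies in $\sqrt{\mathfrak a}$ and has larger dimension than $\mathfrak a_{(2,2,2)}$. So $\Bbbk[x,y,z]/\mathfrak a$ has a nonzero homogeneous nilpotent, and $Z$ is nonreduced at the origin.

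The configuration dual to the origin consists of four independent points of $\mathbb P^3$, one of them taken five times. It has no zero vectors. Hence $W_{3,8}$ is nonreduced at this spanning configuration.

**All $k,m\ge4$.** Consider two morphisms of Grassmannians: repeating a vector, and $L\mapsto L\oplus\Bbbk$. Under each, every $\Phi_{I,J}$ pulls back to zero or to $\pm\Phi_{I',J'}$. So both restrict to morphisms of Pascal schemes.

They are sections of a deletion and of a contraction, respectively. The local ring of the smaller Pascal scheme therefore injects into that of the larger one, and nilpotents persist.

Consequently, whenever $d\ge3$ and $n\ge d+5$, the scheme $W_{d,n}$ is nonreduced at the configuration of $d+1$ independent points with one of them taken $n-d$ times. ∎
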